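\documentclass[12pt]{amsart}
\usepackage{amssymb,booktabs,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theoremintro}{Theorem}[section]
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bX}{\mathbb X}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wQ}{\widetilde Q}
\newcommand{\hS}{\widehat S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\Coh}{Coh}
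\DeclareMathOperator{\HH}{HH}

\title[Infinite tensor products and shifting numbers]{Infinite tensor products of triangulated categories and shifting numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Calabi--Yau triangulated categories of finite type, with a split generator, whose autoequivalence groups carry no quasimorphism lying between the lower and upper shifting numbers.
A question of Fan and Filip therefore has a negative answer for this class of categories; the smooth and proper case stays open.
The examples come from a general existence theorem: there are proper dg algebras that, up to Morita equivalence, split off an infinite sequence of prescribed tensor factors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the position of the shift functor $[1]$ inside the group $\Aut(\cD)$ of autoequivalences of a triangulated category $\cD$.
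We show that finite-dimensional morphism spaces, a generator and Serre duality are not enough to produce a translation quasimorphism on this group.

\subsection*{Shifting numbers and quasimorphisms}

Let $G$ be a split generator of $\cD$.
For $F\in\Aut(\cD)$ let $\epsilon^+(G,FG)$ and $\epsilon^-(G,FG)$ be the largest and the smallest $j$ such that $\Hom(G,FG[-j])\neq0$.
The \emph{upper} and \emph{lower shifting numbers} of Fan and Filip \cite{FF}, which also appear in the work of Elagin and Lunts \cite{EL}, are
\[
\tau^\pm(F)=\lim_{n\to\infty}\frac{\epsilon^\pm(G,F^nG)}{n}.
\]

\paragraph{\bf The question of Fan and Filip}
A function $\phi$ on a group is a \emph{quasimorphism} if $|\phi(gh)-\phi(g)-\phi(h)|$ is bounded.
The Poincar\'e translation number, on which the shifting numbers are modeled, is the basic example.
Fan and Filip ask when the average $\tau=\frac12(\tau^++\tau^-)$ is a quasimorphism and, more generally, whether $\Aut(\cD)$ has some quasimorphism $\phi$ with
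\begin{equation}\label{eq:question}
\tau^-(F)\leq\phi(F)\leq\tau^+(F).
\end{equation}
They prove that $\tau$ is a quasimorphism for curves, for abelian surfaces, for varieties with ample or anti-ample canonical bundle, and on the group generated by the two spherical twists and the shift in the Calabi--Yau categories of the $A_2$ quiver.
Fan \cite{Fan} added abelian varieties of any dimension.
We obtain a negative answer.

\begin{theoremintro}[No quasimorphism between the shifting numbers]\label{thm:A}
For every integer $d$ there is a proper dg algebra over $\bC$ whose perfect derived category $\cD$ is nonzero, is $d$-Calabi--Yau, and has an autoequivalence $\Theta$ with the following properties.
\begin{enumerate}
\item For a split generator $G$, the spaces $\Hom^\bullet(G,\Theta^nG)$ with $n\in\bZ$ lie in one finite range of degrees. In particular $\tau^\pm(\Theta^n)=0$.
\item Every homogeneous quasimorphism on $\Aut(\cD)$ that vanishes on $\Theta$ also vanishes on $[1]$.
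\end{enumerate}
Consequently no quasimorphism on $\Aut(\cD)$ satisfies \eqref{eq:question}, even if this is required only up to a bounded error and only for the powers of $\Theta$ and of $[1]$.
\end{theoremintro}

\noindent The proof is in \S\ref{ssec:proofA}.
For the autoequivalences named in the theorem, the limits defining $\tau^\pm$ visibly exist.

\paragraph{\bf Scope}
The conventions of \cite{FF} ask for saturated categories, which in \cite{Fan} means smooth and proper.
Theorem~\ref{thm:A} does not provide a smooth example, and we do not settle the question under that hypothesis.
Our categories are proper, Calabi--Yau and have a split generator.
This is also the situation of the $A_2$ categories treated in \cite[\S4.3]{FF}, which are not smooth.

\subsection*{Infinite tensor products}

Theorem~\ref{thm:A} is deduced from a structural result, which is the main work of the paper.

\begin{theoremintro}[Infinite tensor products]\label{thm:B}
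Let $E_1,E_2,\dots$ be finite-dimensional $\bC$-algebras of finite global dimension, with Hochschild cohomology $\HH^\bullet(E_i)=\bC$.
There are nonzero proper dg algebras $B_0,B_1,\dots$ such that $B_k$ is Morita equivalent to $E_{k+1}\otimes B_{k+1}$ for all $k\geq0$.
In particular
\[
\Perf(B_0)\simeq\Perf(E_1\otimes\dots\otimes E_n\otimes B_n)\qquad\text{for every }n.
\]
\end{theoremintro}

\noindent The proof is completed in \S\ref{ssec:limit}.
The hypothesis holds, for instance, for path algebras of trees.
By the K\"unneth formula, a smooth and proper algebra with nonzero Hochschild homology can split off only boundedly many nontrivial factors of this kind.

\paragraph{\bf From tensor factors to quasimorphisms}
Take every $E_i$ to be the canonical algebra of type $(2,3,6)$.
The autoequivalences of its derived category form, up to a finite group, the braid group on three strands.
Theorem~\ref{thm:B} makes infinitely many commuting copies of this group act on a single category.
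A homogeneous quasimorphism must then be a homomorphism on each copy, and no homomorphism vanishes on twists by line bundles without vanishing on the shift.

\paragraph{\bf The idea of the construction}
The obvious generator of $\Perf(E_1\otimes\dots\otimes E_m)$ has an endomorphism algebra whose dimension grows exponentially in $m$.
We tensor with an auxiliary algebra that has three vertices for each factor.
Two of them cancel the morphisms contributed by all later factors.
The third assembles the result into one object from which the later factors can still be recovered by cones and summands.
The auxiliary vertices must themselves be generated, in every tensor direction, and this makes the construction refer to itself.
Attaching cells in a suitable order resolves the circularity.
All bounds are independent of $m$, so we can pass to an ultraproduct.

\subsection*{Further remarks}

\paragraph{\bf Earlier work and borrowed ideas}
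The use of commuting conjugates to turn quasimorphisms into homomorphisms is taken from Kotschick \cite{Kot}; see also Burago--Ivanov--Polterovich \cite{BIP}.
The braid group action is due to Lenzing and Meltzer \cite{LM}.
Appendix~\ref{app} adapts the classical way of finding matrix units of every size in the algebras of Leavitt \cite{Lea} and Cohn \cite{Cohn}.
Cell attachments, trivial extensions and ultraproducts are standard tools.

Other unexpected properties of proper dg algebras were found by Efimov \cite{Ef} and by Hu, Shende and Wang \cite{HSW}.
In group theory, Frigerio--Sisto \cite{FS} and Ascari--Milizia \cite{AM} constructed central extensions that are quasi-isometrically trivial but have unbounded Euler class.
Theorem~\ref{thm:A} is similar in spirit, although its proof does not use their groups.

\paragraph{\bf Analogies}
Theorem~\ref{thm:B} can be compared with infinite tensor products in operator algebras.

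\medskip
\begin{center}
\begin{tabular}{ll}
\toprule
\textbf{Operator algebras}&\textbf{Triangulated categories}\\
\midrule
matrix algebra $M_r(\bC)$&perfect $E$-bimodules\\
the center is $\bC$&$\HH^\bullet(E)=\bC$\\
$M_r(\bC)^{\otimes\infty}$ acts on a Hilbert space&bimodules over all $E^{\otimes n}$ act on $\Perf(B_0)$\\
\bottomrule
\end{tabular}
\end{center}
\medskip

\paragraph{\bf Conventions}
We work over $\bC$.
A dg algebra is \emph{proper} if its total cohomology is finite-dimensional, and \emph{nonzero} if this cohomology is nonzero.
Modules are left dg modules unless stated otherwise, and $D(A)$ is their derived category.
Functors between derived categories are derived, and Morita equivalence means derived Morita equivalence.
We write $\Hom^\bullet(X,Y)=\bigoplus_j\Hom(X,Y[j])[-j]$.
A category is $d$-Calabi--Yau if $[d]$ is a Serre functor.

\section{Two constructions with dg modules}

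\paragraph{\bf Outline of section}
After fixing a quantitative notion of generation, we state the two tools used in Section~\ref{sec:construction}.
The first changes the radical of one projective module.
The second makes a prescribed module a direct summand, using a base algebra that does not depend on the module.

\subsection{Uniform generation}\label{ssec:uniform}

For objects $X,Y$ of a triangulated category, write $Y\prec_nX$ if $Y$ is a direct summand of an iterated extension of at most $n$ objects $X[j]$ with $|j|\leq n$.
This relation is preserved by exact functors.
It is transitive and is stable under sums and cones in $Y$, with new constants that depend only on the old ones.

\subsection{Changing a radical}

\subsubsection{Setup}\label{sssec:augmented}
Let $\cV=\prod_v\cV_v$ be a finite product of dg algebras, with idempotents $1_v$.
We call the indices \emph{vertices}.
An \emph{augmented algebra} is a dg algebra $A$ with morphisms $\cV\to A\to\cV$ whose composition is the identity.
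It has the $(A,\cV_v)$-bimodules
\[
P_v=A1_v,\qquad S_v=\cV_v,\qquad J_v=\ker(P_v\to S_v).
\]
By analogy with quivers, we call them the projective, the simple and the radical at $v$.

\begin{lemma}[Changing a radical]\label{lem:radical}
Let $f\colon J_v\to G$ be a morphism in the derived category of $(A,\cV_v)$-bimodules.
There is a morphism of augmented algebras $A\to A'$, with radicals $J'_w$, such that:
\begin{enumerate}
\item for $w\neq v$, the map $A'\otimes_AJ_w\to J'_w$ is an isomorphism;
\item $J'_v\cong A'\otimes_AG$, and this identifies $A'\otimes_AJ_v\to J'_v$ with $A'\otimes_Af$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $G$ by a quasi-isomorphic bimodule, we may assume that $f$ is a semi-free extension.
Thus $G=J_v\oplus(A\otimes C\otimes\cV_v)$ as a graded bimodule, where $C=\bigoplus_{r\geq1}C_r$ and $dC_r\subset J_v\oplus(A\otimes C_{<r}\otimes\cV_v)$.
Let $A'$ be the tensor algebra over $A$ of the graded bimodule $A\otimes C\otimes1_vA$.
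It contains $G$, and we extend the differentials of $A$ and $G$ by the Leibniz rule.
Sending $C$ to zero gives the augmentation.

Filter $A'$ by the sum of the indices $r$ in a word.
The graded pieces are $A$ and right modules of the form $(\text{complex})\otimes1_vA$, so the ordinary tensor product $A'\otimes_A-$ is the derived one.
Let $J$ and $J'$ be the augmentation ideals.
Splitting each word at its last letter from $C$ gives
\[
J'=J\oplus(A'\otimes C\otimes1_vA),\qquad A'\otimes_AJ=J\oplus(A'\otimes C\otimes1_vJ).
\]
Since $1_vA=1_vJ\oplus\cV_v$, we get $J'=(A'\otimes_AJ)\oplus(A'\otimes C\otimes\cV_v)$.
Multiplying on the right by the idempotents proves both claims.
\end{proof}

We refer to this operation as \emph{changing $J_v$ along $f$}.
After such a change we again write $A$ for the algebra, and we carry all previously chosen modules and morphisms along by $A'\otimes_A-$, keeping their names.
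This is consistent for $P_v$, but in general not for $S_v$.

\subsection{Splitting off a summand}

For an object $Q$ put $Q^+=Q\oplus Q[1]$.

\begin{lemma}[Splitting]\label{lem:splitting}
There is a proper dg algebra $\Sigma$ with the following property.
Let $A$ be any dg algebra and let $T\prec_nQ$ in $D(A)$.
Then there are a morphism $g\colon F\to G$ in $D(\Sigma\otimes A)$ and a right $\Sigma$-module $M\prec_{n'}\Sigma$, with $n'$ depending only on $n$, such that:
\begin{enumerate}
\item in $D(A)$, the morphism $g$ is isomorphic to the inclusion $Q^+\to Q^+\oplus T$;
\item $M\otimes_\Sigma g$ vanishes on a direct summand of $M\otimes_\Sigma F$ isomorphic to $T[-1]$.
\end{enumerate}
\end{lemma}

\noindent The proof is an explicit calculation, given in Appendix~\ref{app}.
We fix this algebra $\Sigma$ from now on.

\section{Construction of infinite tensor products}\label{sec:construction}

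\paragraph{\bf Outline of section}
We first work with finitely many factors $E_1,\dots,E_m$.
The notation is set up in \S\ref{ssec:standard}, the auxiliary algebra is built in \S\ref{ssec:algebra}, and the generators are analyzed in \S\ref{ssec:generators}.
In \S\ref{ssec:limit} we let $m\to\infty$.
Until then all objects depend on $m$.
We write $Y\prec X$ if $Y\prec_nX$ for an $n$ that may depend on the level $k$ under discussion, but not on $m$.

\subsection{Standard modules}\label{ssec:standard}

\subsubsection{Setup}
For $0\leq k\leq m$ let $\Lambda_k=E_{k+1}\otimes\dots\otimes E_m$.
For each $0\leq k<m$ take three vertices $a_k,b_k,c_k$, said to have \emph{level} $k$, and put
\[
\cV_{a_k}=\cV_{c_k}=\Lambda_k^{\op},\qquad\cV_{b_k}=(\Sigma\otimes\Lambda_k)^{\op}.
\]
For an augmented algebra $A$ let $\cD_k=D(A\otimes\Lambda_k)$.
If $v$ has level $k$, then $P_v,S_v,J_v$ are objects of $\cD_k$.
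For $v=b_k$ they carry an additional action of $\Sigma$.

\subsubsection{Four functors}
Let $\Delta$ be the diagonal $E_i$-bimodule and $\Phi=E_i\otimes E_i$ the free one.
By hypothesis $\Delta$ is perfect and $\Hom^\bullet(\Delta,\Delta)=\bC$.
The two mutations of $\Phi$,
\[
L=\Cone\big(\Phi\to\Hom^\bullet(\Phi,\Delta)^*\otimes\Delta\big),\qquad
L'=\Cone\big(\Hom^\bullet(\Delta,\Phi)\otimes\Delta\to\Phi\big),
\]
therefore satisfy $\Hom^\bullet(L,\Delta)=0=\Hom^\bullet(\Delta,L')$.
Taking $i=k+1$ and tensoring over $E_{k+1}$ gives endofunctors of $\cD_k$, also denoted by $L$ and $L'$.
Let
\[
\rho\colon\cD_k\to\cD_{k+1},\qquad\iota=E_{k+1}\otimes-\colon\cD_{k+1}\to\cD_k
\]
be restriction and induction.
The functor $\iota\rho$ is the tensor product with $\Phi$, so
\begin{equation}\label{eq:functors}
M,\ LM,\ L'M\prec\iota\rho M,\qquad\iota\rho M\prec M\oplus LM,\qquad\iota\rho M\prec M\oplus L'M.
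\end{equation}
Also $\rho\iota M\prec M$ and $\Hom^\bullet(\iota M,\iota M')=E_{k+1}\otimes\Hom^\bullet(M,M')$.

\subsubsection{Labels}
A \emph{standard projective}, resp.\ \emph{standard simple}, at $v$ is an object of some $\cD_k$ obtained from $P_v$, resp.\ $S_v$, by applying the functors $\rho,\iota,L,L'$.
It is induced from a $\cV\otimes\Lambda_k$-module $\ell$, resp.\ pulled back from $\ell$ along the augmentation.
The module $\ell$ is a tensor product of perfect factors indexed by the positions $i$, together with a factor $\Sigma$ if $v$ is a $b$-vertex.
If $i$ exceeds both $k$ and the level of $v$, then the factor in position $i$ is an $E_i$-bimodule, which we call the \emph{label} at $i$.

A standard module in $\cD_k$ is \emph{shallow} if its vertex has level at most $k$ and its labels at all $i\geq k+2$ are $\Delta$.

\begin{lemma}\label{lem:kunneth}
Let $P,S\in\cD_k$ be a standard projective and a standard simple, coming from $\ell$ and $\ell'$.
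Then $\Hom^\bullet(P,S)=\Hom^\bullet_{\cV\otimes\Lambda_k}(\ell,\ell')$.
This space vanishes if the vertices differ, or if in some position the labels of $(P,S)$ are $(L,\Delta)$ or $(\Delta,L')$.
If $P$ and $S$ are shallow, it is finite-dimensional and independent of $m$.
\end{lemma}

\begin{proof}
Use adjunction and the K\"unneth formula.
For shallow modules each position $i\geq k+2$ contributes $\HH^\bullet(E_i)=\bC$.
\end{proof}

\subsubsection{Some shallow modules}
Terms with a negative index are zero below.
In $\cD_k$ define
\begin{align*}
P_{\leq k}&=P_{a_k}\oplus P_{b_k}\oplus P_{c_k}\oplus\rho P_{\leq k-1},&
V_k&=P_{a_k}\oplus P_{b_k}\oplus LP_{\leq k},\\
U_k&=S_{a_k}\oplus S_{c_k}\oplus\rho S_{b_{k-1}},&
U_{\leq k}&=U_k\oplus\rho U_{\leq k-1},\\
O_k&=U_k\oplus L'U_{\leq k},&
\Pi_k&=\iota\rho S_{b_k}\oplus S_{a_k}\oplus O_k\oplus S_{b_k}.
\end{align*}
For $k=m-1$ omit the first summand of $\Pi_k$.
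Note that $U_{\leq k}$ is the sum of the restrictions of all simples of level at most $k$, except for $S_{b_k}$.
Finally, define the graded vector spaces
\[
H_k=\Hom^\bullet(V_k,\Pi_k)\oplus\bC,\qquad H_m=0,\qquad R_k=E_{k+1}\otimes H_{k+1}.
\]
By Lemma~\ref{lem:kunneth} they are finite-dimensional and do not depend on $A$.
For $m\geq k+3$ they do not depend on $m$ either.

\subsection{The auxiliary algebra}\label{ssec:algebra}

\subsubsection{Setup}
We start from $A=\cV$, where all radicals vanish, and apply Lemma~\ref{lem:radical} finitely many times.
Along the way we define modules $\hS_v$ as cones of maps to $P_v$.
They will become isomorphic to $S_v$ at the end.
A hat on $U_{\leq k}$ or $O_k$ means that $\hS_v$ is used in place of $S_v$.
Put $Q_m=W_m=0$.

\subsubsection{The first four steps}
\emph{Step 1.}
For $k=m-1,\dots,0$ in turn, put $X_k=\iota Q_{k+1}$ and change $J_{c_k}$ along $0\to X_k$.
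This gives a map $\xi_k\colon X_k\to P_{c_k}$.
Define
\[
C_k=\Cone(\xi_k),\qquad Q_k=V_k\oplus C_k.
\]
For $0\leq k\leq m$ put also $\wQ_k=Q_k\oplus\rho P_{\leq k-1}$.

\emph{Step 2.}
For each $k<m$, change $J_{b_k}$ along $0\to\Sigma\otimes\wQ_k^+$.
Using the unit of $\Sigma$, define
\[
W_k=\Cone\big(\wQ_k^+\to\Sigma\otimes\wQ_k^+\to P_{b_k}\big)\in\cD_k.
\]
Then put $N_k=\iota W_{k+1}$.

\emph{Step 3.}
For each $k<m$, change $J_{a_k}$ along $0\to N_k$, and change $J_{c_k}$ along the inclusion $X_k\to X_k\oplus(P_{a_k}\otimes R_k^*)$.
This gives maps
\[
\nu_k\colon N_k\to P_{a_k},\qquad\alpha_k\colon P_{a_k}\otimes R_k^*\to P_{c_k}.
\]
Put $\hS_{a_k}=\Cone(\nu_k)$ and $\hS_{c_k}=\Cone(\alpha_k)$.
Let $Z_k$ be the homotopy pushout of
\begin{equation}\label{eq:pushout}
P_{c_k}\otimes R_k\xleftarrow{\ \alpha_k\otimes1\ }P_{a_k}\otimes R_k^*\otimes R_k\xrightarrow{\ \mathrm{ev}\ }P_{a_k}.
\end{equation}

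\emph{Step 4.}
For $k=0,\dots,m-1$ in turn, put
\[
T_k=Z_k\oplus\widehat O_k.
\]
This involves $\hS_{b_j}$ only for $j<k$.
Change $J_{b_k}$ along the inclusion of $\Sigma\otimes\wQ_k^+$ into $\Sigma\otimes(\wQ_k^+\oplus T_k)$, and define
\[
\hS_{b_k}=\Cone\big(\wQ_k^+\oplus T_k\to P_{b_k}\big).
\]

\subsubsection{A filtration of $W_k$}
We now have a chain of morphisms
\begin{equation}\label{eq:chain}
0\to\iota\rho\hS_{b_k}\to N_k\xrightarrow{\nu_k}P_{a_k}\to Z_k\to T_k\to W_k.
\end{equation}
The second arrow comes from the summand $\rho\hS_{b_k}$ of $T_{k+1}$; for $k=m-1$ its source is replaced by $0$.
Call its cone $N_k'$.
The cones of the six arrows are, in order,
\begin{equation}\label{eq:cones}
\iota\rho\hS_{b_k},\qquad N_k',\qquad\hS_{a_k},\qquad\hS_{c_k}\otimes R_k,\qquad\widehat O_k,\qquad\hS_{b_k}.
\end{equation}

The first, third, fifth and sixth cones are the hatted versions of the summands of $\Pi_k$.
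Each of them receives a canonical map from the corresponding sum of standard projectives.
By construction this map lifts to the target of the arrow in \eqref{eq:chain}, and hence gives a map to $W_k$.
By Lemma~\ref{lem:kunneth}, an element of $\Hom^\bullet(V_k,\Pi_k)$ is a morphism of $\cV\otimes\Lambda_k$-modules.
Inducing it to $A$ and composing with the maps just described defines
\[
\theta_k\colon\Hom^\bullet(V_k,\Pi_k)\to\Hom^\bullet(V_k,W_k).
\]

\subsubsection{The fifth step}
\emph{Step 5.}
For $k=m-1,\dots,0$ in turn, we change $J_{c_k}$ once more and extend $\theta_k$ to a map
\[
\theta_k\colon H_k\to\Hom^\bullet(Q_k,W_k).
\]
Start from $\theta_m=0$.
Tensoring $\theta_{k+1}$ with $E_{k+1}$ gives a map $R_k\to\Hom^\bullet(X_k,N_k)$, or equivalently a morphism $\gamma_k\colon X_k\to N_k\otimes R_k^*$.
Change $J_{c_k}$ along
\[
\big((\nu_k\otimes1)\gamma_k,\ \mathrm{id}\big)\colon X_k\oplus(P_{a_k}\otimes R_k^*)\to P_{a_k}\otimes R_k^*.
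\]
From now on we have
\begin{equation}\label{eq:factor}
\xi_k=\alpha_k\circ(\nu_k\otimes1)\circ\gamma_k.
\end{equation}
Hence $P_{c_k}\to\hS_{c_k}$ extends to a map $\eta_k\colon C_k\to\hS_{c_k}$.
As $\hS_{c_k}$ is a summand of $\widehat O_k$, we may let $\theta_k$ send $1\in\bC\subset H_k$ to
\[
Q_k\to C_k\xrightarrow{\eta_k}\hS_{c_k}\to T_k\to W_k.
\]

\begin{lemma}\label{lem:Qgenerates}
After Step 5 we have $T_k,\ W_k,\ \widehat U_{\leq k}\prec\wQ_k$.
\end{lemma}

\begin{proof}
For any $j<m$, the cone of $P_{a_j}\otimes R_j^*\to C_j$ is the cone of $(\xi_j,\alpha_j)$.
By \eqref{eq:factor} this is isomorphic to the cone of $(0,\alpha_j)$, which is $X_j[1]\oplus\hS_{c_j}$.
Thus $X_j\prec\wQ_j$, and then $P_{c_j}\prec\wQ_j$.
It follows that $P_{\leq j}\oplus LP_{\leq j}\prec\wQ_j$.
Since $\iota\wQ_{j+1}=X_j\oplus\iota\rho P_{\leq j}$, the relations \eqref{eq:functors} give
\[
\iota\wQ_{j+1}\prec\wQ_j\prec\iota\wQ_{j+1}.
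\]
Applying $\rho$ gives $\rho\wQ_j\prec\wQ_{j+1}$, and then $L'\wQ_j\prec\iota\rho\wQ_j\prec\wQ_j$.

So the property $M\prec\wQ_j$ of an object $M\in\cD_j$ holds for the projectives of level $j$, and it is preserved by $\rho,\iota,L'$ and by cones.
The three objects in the statement are obtained from the $P_v$ and $\wQ_j$ of level at most $k+1$ by these operations.
The number of operations and the shifts involved depend only on $R_0,\dots,R_k$.
\end{proof}

\subsubsection{The last step}
\emph{Step 6.}
For each $k<m$, apply Lemma~\ref{lem:splitting} over $A\otimes\Lambda_k$ to $T_k\prec\wQ_k$.
We obtain $g_k\colon F_k\to G_k$ and $M_k\prec\Sigma$.
The isomorphism $\wQ_k^+\oplus T_k\cong G_k$ in $\cD_k$ is adjoint to a $\Sigma$-linear morphism
\[
J_{b_k}=\Sigma\otimes(\wQ_k^+\oplus T_k)\to G_k.
\]
Change $J_{b_k}$ along it.
This completes the construction of $A$.

The final radicals, as objects of $\cD_k$ mapping to the projectives, are
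\[
J_{a_k}=N_k,\qquad J_{b_k}=\wQ_k^+\oplus T_k,\qquad J_{c_k}=P_{a_k}\otimes R_k^*.
\]
Therefore $\hS_v\cong S_v$ for every $v$, compatibly with the maps from $P_v$.
We drop the hats.

\subsection{The generators}\label{ssec:generators}

\begin{proposition}\label{prop:Wgenerates}
We have $T_k\prec W_k$.
\end{proposition}

\begin{proof}
Let $\mathcal W$ be the cone of the $\Sigma$-linear composition $F_k\to G_k=J_{b_k}\to P_{b_k}$.
By Lemma~\ref{lem:splitting}(1) its underlying object in $\cD_k$ is $W_k$.
Hence $M_k\otimes_\Sigma\mathcal W\prec W_k$.
By Lemma~\ref{lem:splitting}(2), the object $M_k\otimes_\Sigma\mathcal W$ is the cone of a map that vanishes on a summand $T_k[-1]$ of its source.
So it has $T_k$ as a direct summand.
\end{proof}

\begin{lemma}[Orthogonality]\label{lem:orthogonal}
In $\cD_k$ we have $\Hom^\bullet(X_k,S)=0$ for every shallow simple $S$, and $\Hom^\bullet(P,N_k')=0$ for every shallow projective $P$.
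\end{lemma}

\begin{proof}
For $k=m-1$ both $X_k$ and $N_k'$ vanish.
Otherwise $X_k$ is built by shifts and extensions from $\iota V_{k+1}$, $\iota P_{c_{k+1}}$ and $\iota X_{k+1}$.
By descending induction, it is built from standard projectives that either have level greater than $k$, or have the label $L$ at some $i\geq k+2$.

Similarly, \eqref{eq:chain} at level $k+1$ shows that $N_k'$ is built from the images under $\iota$ of the simples of level $k+1$, of $L'U_{\leq k+1}$, of $\iota\rho S_{b_{k+1}}$ and of $N_{k+1}'$.
So it is built from standard simples that either have level greater than $k$, or have the label $L'$ at some $i\geq k+2$.
Now apply Lemma~\ref{lem:kunneth}.
\end{proof}

The next statement says that the morphisms coming from higher levels cancel exactly.

\begin{proposition}[Cancellation]\label{prop:cancel}
The map $\theta_k\colon H_k\to\Hom^\bullet(Q_k,W_k)$ is an isomorphism.
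\end{proposition}

\begin{proof}
We use descending induction, the case $k=m$ being trivial.
We treat the two summands of $Q_k=V_k\oplus C_k$ separately.

Apply $\Hom^\bullet(V_k,-)$ to \eqref{eq:chain}.
It vanishes on $N_k'$ by Lemma~\ref{lem:orthogonal}.
It vanishes on $S_{c_k}$ because the only summand of $V_k$ at $c_k$ has the label $L$.
The remaining cones in \eqref{eq:cones} are the summands of $\Pi_k$.
For each of them, the definition of $\theta_k$ lifts every morphism from $V_k$ to the target of the corresponding arrow.
Hence the long exact sequences split, and $\theta_k$ maps $\Hom^\bullet(V_k,\Pi_k)$ isomorphically onto $\Hom^\bullet(V_k,W_k)$.

Next we claim that $\Hom^\bullet(C_k,Z_k)=0$, or equivalently that
\[
\xi_k^*\colon\Hom^\bullet(P_{c_k},Z_k)\to\Hom^\bullet(X_k,Z_k)
\]
is an isomorphism.
The functor $\Hom^\bullet(P_{c_k},-)$ vanishes on the first three cones in \eqref{eq:cones}, and $\Hom^\bullet(P_{c_k},S_{c_k})=\bC$.
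So the map $P_{c_k}\otimes R_k\to Z_k$ of the pushout identifies the source of $\xi_k^*$ with $R_k$.
By Lemma~\ref{lem:orthogonal}, the map $N_k\to Z_k$ identifies the target with $\Hom^\bullet(X_k,N_k)$.
By \eqref{eq:pushout}, composing the morphism given by $r\in R_k$ with $\alpha_k$ gives evaluation at $r$ followed by $P_{a_k}\to Z_k$.
In view of \eqref{eq:factor}, the map $\xi_k^*$ is thus the map $R_k\to\Hom^\bullet(X_k,N_k)$ that defined $\gamma_k$.
It is an isomorphism by induction, and the claim follows.

By Lemma~\ref{lem:orthogonal}, on shallow simples $\Hom^\bullet(C_k,-)$ agrees with $\Hom^\bullet(P_{c_k},-)$.
It therefore vanishes on $S_{b_k}$ and on all summands of $O_k$ other than $S_{c_k}$, where it is spanned by $\eta_k$.
We conclude that $\Hom^\bullet(C_k,W_k)$ is one-dimensional, spanned by $\theta_k(1)$.
\end{proof}

\begin{theorem}[Uniformly small generators]\label{thm:finite}
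Fix $k$ and let $m\geq k+3$.
The nonzero objects $Y_k=W_k\oplus U_{\leq k}$ of $\cD_k$ satisfy:
\begin{enumerate}
\item $\iota Y_{k+1}\prec Y_k$ and $Y_k\prec\iota Y_{k+1}$;
\item the total dimension of $\Hom^\bullet(Y_k,Y_k)$, and the range of degrees in which it is nonzero, are bounded independently of $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\iota Y_{k+1}=N_k\oplus\iota U_{k+1}\oplus\iota\rho U_{\leq k}$.
The object $T_k$ contains $Z_k$, $S_{a_k}$ and $S_{c_k}$ as summands, so \eqref{eq:chain} and Proposition~\ref{prop:Wgenerates} give $N_k\prec T_k\prec W_k$.
The same proposition gives $U_{k+1}\prec W_{k+1}$, so $\iota U_{k+1}\prec N_k$.
Finally $T_k$ contains $L'U_{\leq k}$, so $\iota\rho U_{\leq k}\prec Y_k$ by \eqref{eq:functors}.
Thus $\iota Y_{k+1}\prec Y_k$.

Conversely, let $S=\rho^{k-j}S_v$ with $v$ of level $j\leq k$.
Then $\rho S$ is a summand of $U_{\leq k+1}$, so $S,\ L'S\prec\iota\rho S\prec\iota Y_{k+1}$.
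By \eqref{eq:chain}, the object $Y_k$ is built from $N_k$ and boundedly many such modules, with bounded shifts.
This proves (1).

By Lemma~\ref{lem:Qgenerates} we have $Y_k\prec\wQ_k$, so for (2) it is enough to bound $\Hom^\bullet(\wQ_k,Y_k)$.
Its summand $\Hom^\bullet(Q_k,W_k)$ is $H_k$, by Proposition~\ref{prop:cancel}.
The other summands are $\Hom^\bullet(\rho P_{\leq k-1},W_k)$ and $\Hom^\bullet(\wQ_k,U_{\leq k})$.
By Lemma~\ref{lem:orthogonal}, the pieces $N_k'$ of $W_k$ and $X_k$ of $\wQ_k$ do not contribute to them.
What is left is a fixed finite list of spaces of morphisms from shallow projectives to shallow simples.
These are independent of $m$ by Lemma~\ref{lem:kunneth}.
\end{proof}

\subsection{Passing to the limit}\label{ssec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix a nonprincipal ultrafilter $\omega$ on the set of integers $m$.
Enhance each $\cD_k$ by cofibrant modules, and let $\mathcal C_k$ be the ultraproduct of these dg categories.
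Its objects are sequences of objects, and its morphism complexes are formed degree by degree.
It is linear over the ultrapower $\bC^\omega$.
Cohomology in each degree commutes with ultraproducts, and cones can be taken termwise.

Let $B_k$ be the opposite of the dg endomorphism algebra of the sequence $(Y_k)$ in $\mathcal C_k$.
It is nonzero, and it is proper over $\bC^\omega$ by Theorem~\ref{thm:finite}(2).

A relation $\prec_n$ with fixed $n$ allows only finitely many patterns of shifts, so one pattern occurs for $\omega$-almost all $m$.
The corresponding triangles and retractions then exist in $H^0(\mathcal C_k)$.
By Theorem~\ref{thm:finite}(1), the objects $(Y_k)$ and $(\iota Y_{k+1})$ generate the same thick subcategory.
Their dg endomorphism algebras are therefore Morita equivalent.
Since $E_{k+1}$ is finite-dimensional, the second of these algebras is $(E_{k+1}\otimes B_{k+1})^{\op}$.
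This proves the theorem over the field $\bC^\omega$, for the algebras $E_i\otimes\bC^\omega$.

All the $E_i$ are defined over one countable subfield of $\bC$.
Both $\bC$ and $\bC^\omega$ are algebraically closed and have the cardinality of the continuum, so they are isomorphic over that subfield.
Transporting the $B_k$ along such an isomorphism finishes the proof.
\end{proof}

\section{Quasimorphisms on autoequivalence groups}

\paragraph{\bf Outline of section}
In \S\ref{ssec:CY} we pass from a proper algebra to a Calabi--Yau one without losing its symmetries.
In \S\ref{ssec:commuting} we show that infinite tensor products force quasimorphisms to be additive on each factor.
Theorem~\ref{thm:A} follows in \S\ref{ssec:proofA} from a suitable choice of factor.

\subsection{Trivial extensions}\label{ssec:CY}

\subsubsection{Setup}
Fix an integer $d$.
For a dg algebra $B$, let $\DPic(B)$ be the group of isomorphism classes of invertible objects in the derived category of $B$-bimodules.
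Suppose that $B$ is proper, and let
\[
\cD=\Perf\big(B\oplus B^*[-d]\big)
\]
be the perfect derived category of its square-zero extension by the shifted dual bimodule.
The extension is proper, and as a bimodule it is quasi-isomorphic to its dual shifted by $[-d]$.
Hence $\cD$ is $d$-Calabi--Yau.
The induction functor $\pi\colon\Perf(B)\to\cD$ sends split generators to split generators, and
\begin{equation}\label{eq:trivialext}
\Hom^\bullet(\pi X,\pi Y)=\Hom^\bullet(X,Y)\oplus\Hom^\bullet(Y,X)^*[-d].
\end{equation}

\begin{lemma}\label{lem:lift}
There is a homomorphism $\DPic(B)\to\Aut(\cD)$, $F\mapsto\widetilde F$, such that $\widetilde F\pi\cong\pi F$ and $\widetilde{[2]}=[2]$.
\end{lemma}

\begin{proof}
For a dg category $\cP$, let $\mathsf T\cP$ be its square-zero extension with morphism complexes $\cP(X,Y)\oplus\cP(Y,X)^*[-d]$.
For a quasi-equivalence $f\colon\cP_1\to\cP_2$, let $\cP_f$ have the objects of $\cP_1$ and the morphism complexes $\cP_1(X,Y)\oplus\cP_2(fY,fX)^*[-d]$.
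The evident functors $\mathsf T\cP_1\leftarrow\cP_f\to\mathsf T\cP_2$ are quasi-equivalences.
They define an isomorphism $\mathsf Tf$ in the homotopy category of dg categories, and it extends $f$.

The category $\cP_{gf}$ maps compatibly to $\cP_f$ and to $\cP_g$, so $\mathsf T(gf)=\mathsf Tg\circ\mathsf Tf$.
Two quasi-equivalences with cofibrant source that agree in the homotopy category are related by a cylinder, in which all functors are quasi-equivalences.
So they have the same $\mathsf Tf$.
Thus $\mathsf T$ gives a homomorphism from the automorphisms of $\cP$ in the homotopy category to those of $\mathsf T\cP$.

Let $\cP$ be the dg category of perfect cofibrant $B$-modules.
By \cite{Toen} its automorphism group is $\DPic(B)$.
Also $\Perf(\mathsf T\cP)=\cD$, since the object $B$ generates.
The functor $[2]$ is a strict automorphism of $\cP$, given by conjugation with the tautological closed isomorphisms $X\to X[2]$ of degree $-2$.
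The same description holds for $\mathsf T[2]$, so it is the double shift.
\end{proof}

\subsection{Commuting copies}\label{ssec:commuting}

We use three standard facts \cite[\S2.2]{Cal}.
Every quasimorphism is at bounded distance from a homogeneous one.
Homogeneous quasimorphisms are invariant under conjugation, and they are additive on commuting elements.

\subsubsection{Setup}\label{sssec:setupcommuting}
Apply Theorem~\ref{thm:B} with all $E_i$ equal to one algebra $E$, and let $\cD$ be the Calabi--Yau category attached to $B_0$ in \S\ref{ssec:CY}.
The equivalence of $B_0$ with $E\otimes B_1$ and Lemma~\ref{lem:lift} give a homomorphism
\[
j\colon\DPic(E)\to\DPic(B_0)\to\Aut(\cD),\qquad j([2])=[2].
\]

\begin{proposition}\label{prop:hom}
For every homogeneous quasimorphism $\phi$ on $\Aut(\cD)$, the composition $\phi\circ j$ is a homomorphism.
\end{proposition}

\begin{proof}
We follow the argument of \cite{Kot}.
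Fix $n$.
Decomposing $B_1$ further makes $B_0$ equivalent to $E^{\otimes n}\otimes B_n$.
This gives homomorphisms $j_1,\dots,j_n\colon\DPic(E)\to\Aut(\cD)$ with commuting images and with $j_1=j$.
Permutations of the $n$ factors conjugate them to one another, so $\phi\circ j_r=\phi\circ j$ for all $r$.
The product $g\mapsto j_1(g)\cdots j_n(g)$ is a homomorphism, and its composition with $\phi$ is $n\,\phi\circ j$.
If $D$ is the defect of $\phi$, it follows that
\[
n\,\big|\phi j(gh)-\phi j(g)-\phi j(h)\big|\leq D.
\]
Let $n\to\infty$.
\end{proof}

\subsection{The weighted projective line of type \texorpdfstring{$(2,3,6)$}{(2,3,6)}}\label{ssec:proofA}

\subsubsection{Setup}
Let $\bX$ be the weighted projective line with weights $(2,3,6)$.
The category $\Coh\bX$ is hereditary.
It has a tilting bundle $\mathcal T$ that identifies $D^b\Coh\bX$ with $\Perf(E)$, where $E$ is the canonical algebra of this type \cite{GL}.
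The quiver of $E$ has a source and a sink joined by three arms of lengths $2,3,6$, and there is one linear relation among the three full paths.
The global dimension of $E$ is two.

The minimal bimodule resolution computes $\HH^\bullet(E)$ by a complex
\[
\bC^{10}\to\bC^{11}\to\bC^2,
\]
whose terms come from the vertices, the arrows and the relation.
The first map has one-dimensional kernel because the quiver is connected.
The second is onto because rescaling the arms changes the relation by arbitrary multiples of the three paths.
Counting dimensions gives $\HH^\bullet(E)=\bC$.

The quiver has no oriented cycles, so every autoequivalence of $\Perf(E)$ is given by a bimodule complex \cite{Chen}.
Thus $\DPic(E)=\Aut(D^b\Coh\bX)$.
Let $\Theta_1$ be the tubular mutation attached to the simple sheaves at the point $x$ of weight $6$, which is the twist by the line bundle $\cO(x)$.
Let $\Theta_2$ be the tubular mutation attached to $\cO$.

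\begin{theorem}[Lenzing--Meltzer \cite{LM}, see also {\cite[\S7]{BS}}]\label{thm:LM}
We have $\Theta_1\Theta_2\Theta_1=\Theta_2\Theta_1\Theta_2$.
The group $\Aut(D^b\Coh\bX)$ has a finite normal subgroup whose quotient is the braid group on three strands, generated by the images of $\Theta_1$ and $\Theta_2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\cD$ and $j$ as in \S\ref{sssec:setupcommuting} for this algebra $E$, and put $\Theta=j(\Theta_1)$.

Property (1) does not depend on the generator, so take $G=\pi(E\otimes B_1)$.
Over $E\otimes B_1$ we have
\[
\Hom^\bullet(E\otimes B_1,\Theta_1^nE\otimes B_1)=\Ext^\bullet_\bX\big(\mathcal T,\mathcal T(nx)\big)\otimes H^\bullet(B_1).
\]
The first factor lies in degrees $0$ and $1$ for every $n\in\bZ$, and the second is finite-dimensional.
Together with \eqref{eq:trivialext} this bounds the degrees of $\Hom^\bullet(G,\Theta^nG)$.
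These spaces are nonzero because $G$ generates, so $\tau^\pm(\Theta^n)=0$.

Let $\phi$ be a homogeneous quasimorphism with $\phi(\Theta)=0$.
By Proposition~\ref{prop:hom}, the map $\phi\circ j$ is a homomorphism to $\bR$ that vanishes on $\Theta_1$.
The braid relation makes $\Theta_2$ conjugate to $\Theta_1$.
By Theorem~\ref{thm:LM}, the homomorphism therefore vanishes on a subgroup of finite index, and hence everywhere.
In particular $2\phi([1])=\phi(j([2]))=0$, which proves (2).

Finally, $\tau^\pm([n])=n$.
Suppose that a quasimorphism satisfied \eqref{eq:question}, up to a bounded error, on the powers of $\Theta$ and $[1]$.
Its homogenization would take the value $0$ on $\Theta$ and the value $1$ on $[1]$, contradicting (2).
\end{proof}

\appendix

\section{An explicit algebra for the splitting lemma}\label{app}

\paragraph{\bf Outline of section}
We prove Lemma~\ref{lem:splitting}.
The algebra $\Sigma$ is the Koszul dual of a ring $\cR$ that contains matrix units of every size, up to powers of a central element.
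These allow us to fold a twisted complex of any length into one of rank one over $\cR$.

\subsection{The ring and its dual}

Let
\[
\cR=\bC[z]\langle x_1,x_2,y_1,y_2\rangle\big/\big(y_1x_1=y_2x_2=z,\ \ y_1x_2=y_2x_1=0\big),
\]
with $z$ central.
We regard it as a dg algebra with zero differential, in which $x_1,y_2$ have degree $2$, while $x_2,y_1$ have degree $-2$ and $z$ has degree $0$.
It has a second grading, by \emph{weight}, in which the $x_i$ and $y_i$ have weight $1$ and $z$ has weight $2$.
The left sides of the relations have no overlaps.
So the monomials $z^rx_Iy_J$, with $x_I$ a word in the $x_i$ and $y_J$ a word in the $y_i$, form a basis.

Let $\bC$ be the module on which all generators act by zero.
Over $\overline\cR=\cR/z$ it has a free resolution
\[
0\to\overline\cR^{\,4}\to\overline\cR^{\,4}\to\overline\cR\to\bC\to0,
\]
given by the four generators and the four relations $y_ix_j$.
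As $z$ is not a zero divisor, $\bC$ has a finite resolution by finitely generated graded free $\cR$-modules.
Let $K$ be its totalization and put
\[
\Sigma=\End_\cR(K).
\]
This dg algebra is quasi-isomorphic, as a complex, to $\Hom_\cR(K,\bC)$.
Hence it is proper.

\subsection{Proof of Lemma~\ref{lem:splitting}}

Take $Q$ and $T$ cofibrant.
After adding direct summands, the hypothesis makes $T[-1]$ a retract in $D(A)$ of a twisted complex
\[
\Omega=\Big(\bigoplus_{u=1}^nQ^+[2d_u],\ \partial+(\delta_{uv})_{u<v}\Big),\qquad|d_u|\leq n+1.
\]
Here $\delta_{uv}\in\End_A(Q^+)$ has degree $1+2d_u-2d_v$, and $\partial\delta_{uv}+\sum_t\delta_{ut}\delta_{tv}=0$.

For each $u$, choose $i$ and $r$ so that the word $w_u=x_1^ux_2x_i^r$ has degree $-2d_u$.
Its length $|w_u|$ is less than some $N$ that depends only on $n$.
Let $w_u^*$ be the reversed word with each $x_i$ replaced by $y_i$.
None of the words $w_u$ is a prefix of another, so
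\[
w_u^*w_u=z^{|w_u|},\qquad w_u^*w_v=0\quad(u\neq v).
\]
Define elements of positive weight in $\cR$ by
\[
\varepsilon_{uv}=z^{N(v-u)-|w_v|}w_uw_v^*\quad(u<v),\qquad
i_u=z^{N(n-u)}w_u,\qquad p_u=z^{Nu-|w_u|}w_u^*.
\]
They satisfy
\begin{equation}\label{eq:units}
\varepsilon_{ut}\varepsilon_{tv}=\varepsilon_{uv},\qquad\varepsilon_{uv}i_v=i_u,\qquad p_u\varepsilon_{uv}=p_v,\qquad p_ui_u=z^{Nn},
\end{equation}
and each such product is zero when the two adjacent indices differ.

For a dg $\cR$-module $Y$, put
\[
\mathsf F(Y)=\Big(Q^+\otimes Y,\ \partial+\sum_{u<v}\delta_{uv}\otimes\varepsilon_{uv}\Big).
\]
By \eqref{eq:units} this is a dg $A$-module.
By the same identities, the elements $i_u$ and $p_u$ define closed natural maps of degree zero
\[
\Omega\otimes Y\xrightarrow{\ i\ }\mathsf F(Y)\xrightarrow{\ p\ }\Omega\otimes Y,\qquad p\circ i=1\otimes z^{Nn}.
\]
Choose a chain map representing the split inclusion $T[-1]\to\Omega$, and put
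\[
\mathsf G(Y)=\Cone\big(T[-1]\otimes Y\to\Omega\otimes Y\xrightarrow{\ i\ }\mathsf F(Y)\big).
\]
Both $\mathsf F$ and $\mathsf G$ are dg functors, and they are exact on graded $\cR$-modules.
Consequently they send the map from a totalized finite resolution to the module it resolves to a quasi-isomorphism.

Let $g\colon F\to G$ be the natural map $\mathsf F(K)\to\mathsf G(K)$.
It is a morphism of $\Sigma\otimes A$-modules.
In $D(A)$ it is isomorphic to $\mathsf F(\bC)\to\mathsf G(\bC)$.
All $\varepsilon_{uv}$ and $i_u$ act by zero on $\bC$, so this is the inclusion $Q^+\to Q^+\oplus T$.
This proves (1).

Let $Y$ be the quotient of $\cR$ by the elements of weight greater than $2Nn$.
It is an iterated extension of finitely many shifts of $\bC$, and it depends only on $n$.
By the horseshoe lemma it has a totalized finite free resolution $K_Y$ that is an iterated extension of the same shifts of $K$.
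Put $M=\Hom_\cR(K,K_Y)$.
Then $M\prec_{n'}\Sigma$ with $n'$ depending only on $n$.
Evaluation identifies $M\otimes_\Sigma g$ with $\mathsf F(K_Y)\to\mathsf G(K_Y)$, and hence with $\mathsf F(Y)\to\mathsf G(Y)$.

Consider the map
\[
T[-1]\xrightarrow{\ -\otimes1\ }\Omega\otimes Y\xrightarrow{\ i\ }\mathsf F(Y).
\]
Its composition with $\mathsf F(Y)\to\mathsf G(Y)$ vanishes in $D(A)$, by the definition of $\mathsf G$.
Since $z^{Nn}\neq0$ in $Y$, there is a linear form $\lambda$ of degree zero on $Y$ with $\lambda(z^{Nn})=1$.
Composing the displayed map with $(1\otimes\lambda)\circ p$ gives back the split inclusion $T[-1]\to\Omega$.
So the displayed map is the inclusion of a direct summand, which proves (2).\qed

\end{document}
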